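\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\bF}{\breve F}
\newcommand{\extw}{\widetilde W}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
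\DeclareMathOperator{\Spec}{Spec}

\title{Sections of the Kottwitz homomorphism for non-split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G25; Secondary 20G07, 22E67}
\keywords{Kottwitz homomorphism, inner forms, twisted loop groups, Coxeter elements}

\begin{document}

\begin{abstract}
Li recently proved that the Kottwitz homomorphism of a split reductive group has a homomorphic section. We extend this to every connected reductive group over a non-archimedean local field that splits over an unramified extension, quasi-split or not. The section normalizes an Iwahori subgroup, and its construction needs no case analysis. The condition on the splitting field is optimal: every ramified Galois extension splits a semisimple group with no section. We also settle the problem for all absolutely almost simple groups, where the only exceptions occur in residue characteristic $2$. For tamely twisted loop groups whose component group has cyclic torsion of order prime to the characteristic, we give a necessary and sufficient condition in terms of a lattice.
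\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-split groups and their Kottwitz invariants}\label{subsec:first}
Let $F$ be a complete discretely valued field whose residue field $k$ is finite or algebraically closed. Let $t$ be a uniformizer, $v$ the normalized valuation, and $p$ the characteristic exponent of $k$. Write $\Gamma\supset I$ for the absolute Galois group and its inertia subgroup, and $\bF$ for the completed maximal unramified extension. Let $\sigma$ be the Frobenius of $\bF/F$, with $\sigma=1$ if $k$ is algebraically closed.

For a connected reductive $F$-group $G$, Kottwitz \cite[\S7]{Ko97} defined a surjection
\[
\kappa_G\colon G(F)\to\Om_G:=(\pi_1(G)_I)^\sigma .
\]
When $k$ is algebraically closed and $F=k(\!(t)\!)$, its fibres are the connected components of the twisted loop group of $G$ \cite[Theorem~5.1]{PR08}. By a \emph{section} we always mean a homomorphic section, and we say that $\kappa_G$ \emph{splits} if it has one.

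Two examples show what can happen. Let $D$ be a central division algebra of degree $n$. For $G=PGL_1(D)$, the map $\kappa_G$ is $v\circ\Nrd$ modulo $n$, and a uniformizer of $D$ with central $n$-th power gives a section. Next let $U$ be the norm one torus of a ramified quadratic extension $E/F$. Then $\Om_U=\Z/2\Z$, and
\begin{equation}\label{eq:U}
\kappa_U(c/\bar c)=v_E(c)\bmod 2\qquad(c\in E^\times).
\end{equation}
For $E/F=\Q_2(i)/\Q_2$, the only involution in $U(F)$ is $-1=i/\bar i$. It lies in the kernel, so there is no section.

\subsection{The problem}
For which groups does $\kappa_G$ split? Adrian \cite{Ad18} found sections for split almost simple $p$-adic groups and for some further split groups. Li \cite[\S1.3 and \S4]{Li26} treated all split reductive groups. His section takes values in the normalizer of a maximal torus and stabilizes an alcove.

Li lifts Weyl group elements in each simple factor, type by type, and glues the lifts along the center. These lifts need not be Galois invariant. For instance, let $n\in SL_4$ be the Tits lift of the standard $4$-cycle. The lift used for the element of order $2$ in $\pi_1(PGL_4)$ is $\pm n^2$, and the pinned outer automorphism sends $n^2$ to $-n^2$. For a group that is not quasi-split, there is no Galois invariant pinning to start from.

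\subsection{Main results}
Suppose that $G$ splits over an unramified extension, or equivalently over $\bF$. Choose a maximal $F$-torus $T$ that splits over $\bF$ and contains a maximal $F$-split torus, and choose a $\sigma$-stable alcove $\ba$ in its apartment over $\bF$. Let $\extw$ be the Iwahori--Weyl group over $\bF$. Then $\Om_G$ is the group of $\sigma$-fixed elements of $\extw$ that stabilize $\ba$.

\begin{introthm}\label{thm:A}
Let $G$ be a connected reductive $F$-group that splits over an unramified extension. Then the inclusion $\Om_G\subset\extw$ lifts to a homomorphism
\[
\psi\colon\Om_G\to N_G(T)(F).
\]
In particular, $G(F)\cong\ker\kappa_G\rtimes\Om_G$, and $\psi(\Om_G)$ normalizes the Iwahori subgroup attached to $\ba$.
\end{introthm}

For split groups the construction works over $\Z[t,t^{-1}]$, so it also recovers the integral form of Li's theorem (Remark~\ref{rem:integral}).

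\subsection*{Ramified splitting fields}
No larger class of splitting fields can be allowed in Theorem~\ref{thm:A}. This remains so if we ask only for an abstract section, and only for semisimple groups.

\begin{introthm}\label{thm:B}
Let $E/F$ be a finite Galois extension. Then $\kappa_G$ splits for every connected reductive $F$-group $G$ split by $E$ if and only if $E/F$ is unramified.

More precisely, let $\ell$ be a prime dividing the ramification index. There is a quasi-split, $F$-almost simple group $G$, split by $E$, such that $\Om_G$ is a cyclic $\ell$-group and $\kappa_G$ does not split.
\end{introthm}

Thus obstructions occur at every prime, and already for tame extensions. Individual ramified groups may still have sections. For example, $\kappa_G$ splits whenever $G$ is quasi-split and $I$ acts trivially on $\pi_1(G)$ (Corollary~\ref{cor:qs}).

\subsection*{Absolutely almost simple groups}
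For these groups we have a complete answer, with no assumption on the ramification or on the inner form.

\begin{introthm}\label{thm:C}
Let $G$ be absolutely almost simple, and let $E/F$ be the smallest Galois extension over which $G$ is of inner type. Then $\kappa_G$ fails to split if and only if both of the following hold.
\begin{enumerate}[(1)]
\item The group $\pi_1(G)$ is cyclic of order divisible by $4$.
\item The extension $E/F$ is ramified quadratic, and it is not generated by the square root of a uniformizer of $F$.
\end{enumerate}
In particular, if $p\neq2$, then $\kappa_G$ splits for all absolutely almost simple groups and all adjoint groups.
\end{introthm}

An example of failure is $PU_4$ for the extension $\Q_2(i)/\Q_2$.

\subsection*{Twisted loop groups}
Let $k$ be algebraically closed, and suppose that $G$ splits over a tamely ramified extension. Choose a Borel pair $T\subset B$ over $F$, with simple roots $\Delta$, and put $X=\X_*(T)$. Let $\gamma$ be a topological generator of the tame quotient of $\Gamma$. Then $\Om_G=X/(Q^\vee+(1-\gamma)X)$, where $Q^\vee$ is the coroot lattice.

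For a $\gamma$-orbit $o\subset\Delta$, let $\varpi_o$ be the sum of the corresponding fundamental weights, taken in the rational span of the roots. It defines a homomorphism $\varpi_o\colon\Om_G\to\Q/\Z$. For $\om\in\Om_G$, let $J(\om)$ be the union of the orbits with $\varpi_o(\om)\neq0$. Let $c_\om$ be a product of simple reflections, one from each orbit in $J(\om)$, in any order. There is a natural surjection
\[
X_\om:=X/(1-c_\om\gamma)X\to\Om_G .
\]

\begin{introthm}\label{thm:D}
In this setting, let $\om\in\Om_G$ have finite order $r$ prime to $p$.
\begin{enumerate}[(1)]
\item The element $\om$ has a lift of order $r$ in $G(F)$ if and only if it has one in $X_\om$.
\item If $\om$ generates the torsion subgroup of $\Om_G$, then $\kappa_G$ splits if and only if $X_\om\to\Om_G$ splits.
\end{enumerate}
\end{introthm}

This gives a five-dimensional group with derived group $SL_2$ and no section (Example~\ref{exmp:small}). We do not have a criterion that covers every ramified group. Also, Theorems~\ref{thm:C} and~\ref{thm:D} concern arbitrary sections, and do not assert that they stabilize an alcove.

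\subsection*{The characteristic}
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} hold for all characteristics of $F$ and $k$. In particular, the isogeny $G^{sc}\to G_{\rm der}$ may be inseparable. Only Theorem~\ref{thm:D} has tameness assumptions.

\subsection{Idea of the proof}
We do not lift elements in the simple factors of $G$. Instead, we pass to the centralizer $M$ of the largest subtorus of $T$ fixed by $\Om_G$. The group $\Om_G$ permutes the vertices of the alcove of each simple factor of $M$ transitively. This forces the factor to have type $A$, and it also forces the Galois action on it to be inner. So $M$ is built from central simple algebras. In such an algebra of degree $n$ we find a monomial element $\Pi$ with
\begin{equation}\label{eq:normalization}
\Nrd(\Pi)=t,\qquad \Pi^n=(-1)^{n-1}t .
\end{equation}
Since the same $t$ appears in every factor, the powers of these elements glue along the center.

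The same observation on alcoves shows that a tame element of finite order lies in a Coxeter torus of a Levi subgroup of type $A$. This is the main step towards Theorem~\ref{thm:D}. The obstructions in Theorems~\ref{thm:B} and~\ref{thm:C} come from Hilbert's Theorem~90.

\subsection{Earlier work}
Condition \eqref{eq:normalization} is a rational form of the normalization in \cite[\S3]{Li26}, and the idea of gluing normalized lifts is taken from there. The same normalization appears earlier as condition $(\flat)$ of Digne and Michel \cite{DM25}. They show that centralizers of semisimple elements split over their neutral components, both over algebraically closed fields and on rational points over finite fields. Their second result is a close finite-field analogue of Theorem~\ref{thm:A}. Theorem~\ref{thm:D} is modelled on Li's criterion for \emph{pinned} sections of split groups \cite[\S6]{Li26}, which uses a Coxeter element of the whole Weyl group.

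For the groups of Theorem~\ref{thm:A}, Ganapathy and He \cite{GH} lift the whole Iwahori--Weyl group up to an elementary abelian $2$-group. Ganapathy \cite[\S3]{Ga} studies sections for groups with anisotropic adjoint group, and obtains homomorphic ones in the adjoint case. A section for every torus is asserted in \S2 of the arXiv version of \cite{Ga}. The torus in Section~\ref{subsec:first} shows that this assertion needs a hypothesis, and we do not use it.

Passing from an alcove symmetry to a Levi subgroup of type $A$ is a known device. It is used for almost commuting elements by Borel, Friedman and Morgan \cite{BFM}, and in the reduction to superbasic elements, for example by He and Nie \cite[\S3]{HN}. Here it is applied to the whole group $\Om_G$ and over $F$.

\subsection{Organization}
Section~\ref{sec:prelim} contains background and two lemmas. Section~\ref{sec:typeA} treats groups of inner type $A$, and Section~\ref{sec:split} deduces Theorem~\ref{thm:A}. Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:ramified}, \ref{sec:simple} and~\ref{sec:loop}.

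\section{Preliminaries}\label{sec:prelim}

The first two subsections list the standard facts that we use; a general reference is \cite{KP23}. The last two contain the elementary lemmas behind our constructions. We write $P^\vee\supset Q^\vee$ for the coweight and coroot lattices, and we label simple roots as in \cite{Bou}.

\subsection{The Kottwitz homomorphism}\label{subsec:kappa}
The map $\kappa_G$ is functorial in $G$ and compatible with the inclusion $F\subset\bF$. For $\Gm$ it is the valuation \cite[\S7]{Ko97}. If $G=\Res_{F'/F}G'$ with $F'/F$ finite separable, then $\kappa_G$ is identified with $\kappa_{G'}$ \cite[\S4]{HRi}. These properties give \eqref{eq:U}.

Suppose that $k$ is algebraically closed. Then every connected reductive $F$-group is quasi-split, by Steinberg's theorem. For a torus $T$, the kernel of $\kappa_T$ is the group of integral points of the connected N\'eron model \cite{HR08}. By Hensel's lemma, it is divisible by every integer prime to $p$.

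\subsection{The Iwahori--Weyl group}\label{subsec:IW}
There is an $F$-torus $S\subset G$ that contains a maximal $F$-split torus and becomes a maximal split torus over $\bF$. Its apartment over $\bF$ contains a $\sigma$-stable alcove $\ba$ \cite[\S1.10]{Ti79}. We always use the apartment of the adjoint group. Put $T=Z_G(S)$ and
\[
\extw=N_G(S)(\bF)/\ker\kappa_{T_{\bF}} .
\]
The Kottwitz homomorphism maps the stabilizer of $\ba$ in $\extw$ isomorphically onto $\pi_1(G)_I$ \cite[Lemma~14]{HR08}. This is $\sigma$-equivariant, so it embeds $\Om_G$ in $\extw$. If $G$ splits over $\bF$, then $S=T$ and $\Om_G=\pi_1(G)^\Gamma$.

\subsection{Symmetries of an alcove}
Let $\Psi$ be an irreducible reduced root system. The group $P^\vee\rtimes\Aut(\Psi)$ acts on the real span of the coroots and permutes the alcoves.

\begin{lem}\label{lem:alcove}
Let $C\subset P^\vee\rtimes\Aut(\Psi)$ be a subgroup that stabilizes an alcove. Suppose that its linear parts have no common non-zero fixed vector. Then $C$ is transitive on the vertices of the alcove, its only fixed point is the barycenter, and $\Psi$ is of type $A$.
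\end{lem}

\begin{proof}
The difference of two fixed points is a fixed vector. So the barycenter is the only fixed point. Two distinct orbits of vertices would have distinct barycenters, both fixed. Hence there is one orbit. Since one vertex lies in $P^\vee$, all vertices do. This means that every coefficient of the highest root is $1$, which happens only in type $A$.
\end{proof}

In type $A_{n-1}$, the full stabilizer of an alcove is dihedral of order $2n$ if $n\geq3$, and has order $2$ if $n=2$. We call its elements with linear part in the Weyl group $S_n$ \emph{rotations}. They form a group isomorphic to $P^\vee/Q^\vee=\Z/n\Z$, simply transitive on the vertices. The linear part of a generator is an $n$-cycle. The barycenter has order $n$ modulo $P^\vee$.

\subsection{Homomorphisms from fundamental groups}
The next lemma replaces cocharacters with fractional exponents. It lets us work over $F$ in every characteristic.

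\begin{lem}\label{lem:hom}
Let $H$ and $M$ be connected reductive $F$-groups with $H_{\rm der}=M^{sc}$, so that $H^{ad}=M^{ad}$. Let $\phi\colon\pi_1(H)\to\pi_1(M)$ be a $\Gamma$-equivariant homomorphism compatible with the maps to $\pi_1(M^{ad})$.
\begin{enumerate}[(1)]
\item There is a unique $F$-homomorphism $f\colon H\to M$ over $M^{ad}$ that extends the canonical map $\rho\colon M^{sc}\to M$ and induces $\phi$.
\item If $\nu$ is a geometric central cocharacter of $H$ with $\phi([\nu])=0$, then $f\circ\nu$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
By uniqueness and Galois descent, we may work over a separable closure. Choose corresponding maximal tori $T^{sc}$, $T_H$, $T_M$ and $T^{ad}$. We have
\begin{equation}\label{eq:fibre}
\X_*(T_M)=\X_*(T^{ad})\times_{\pi_1(M^{ad})}\pi_1(M),
\end{equation}
and similarly for $H$. So $\phi$ is induced by a unique homomorphism $f_T\colon T_H\to T_M$ over $T^{ad}$, and $f_T=\rho$ on $T^{sc}$. Write $T_H=T^{sc}\times D$ with $D$ a torus. Then $H=M^{sc}\rtimes D$, and we must put $f(gd)=\rho(g)f_T(d)$. This is a homomorphism because $d$ and $f_T(d)$ have the same image in $T^{ad}$. For (2), both components of $f\circ\nu$ in \eqref{eq:fibre} vanish.
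\end{proof}

\section{Normalized lifts in inner type $A$}\label{sec:typeA}

In this section we construct the elements \eqref{eq:normalization} and show that they give a section.

\subsection{Central simple algebras}
Let $F'/F$ be finite unramified, and let $A$ be a central simple $F'$-algebra of degree $n$. Let $K\subset A$ be an \'etale subalgebra of degree $n$ split by $\bF$. It defines an apartment of $GL_1(A)$ over $\bF$. Suppose that we are given an alcove in this apartment that is stable under the Frobenius of $F'$.

\begin{lem}\label{lem:Pi}
There is an element $\Pi\in A^\times$ that normalizes $K$, stabilizes the given alcove, and satisfies \eqref{eq:normalization}.
\end{lem}

\begin{proof}
The stabilizer of the alcove in the Iwahori--Weyl group of $GL_1(A)$ is identified with $\Z$ by $v\circ\Nrd$, and Frobenius acts trivially on it. The lifts of $1\in\Z$ form a torsor under the integral points over $\bF$ of an unramified torus. By Lang's theorem, one of them is Frobenius invariant. Call it $\Pi$.

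The reduced norm of $\Pi$ is a uniformizer of $F'$, and so is $t$. Since $K/F'$ is unramified, its norm is surjective on integral units. Multiplying $\Pi$ by such a unit, we arrange that $\Nrd(\Pi)=t$. Over $\bF$, the element $\Pi$ is a monomial matrix whose permutation is an $n$-cycle. So $\Pi^n=(-1)^{n-1}\det\Pi$.
\end{proof}

\subsection{Gluing}
Let $M$ be a connected reductive $F$-group, split over $\bF$, such that
\begin{equation}\label{eq:innerA}
M^{sc}=\prod_j\Res_{F_j/F}SL_1(A_j).
\end{equation}
Here $F_j/F$ is unramified and $A_j$ is central simple of degree $n_j$ over $F_j$.

\begin{prop}\label{prop:typeA}
Let $\Pi_j\in A_j^\times$ satisfy \eqref{eq:normalization} with $n=n_j$. Then $\kappa_M$ has a section whose image in $M^{ad}(F)=\prod_jA_j^\times/F_j^\times$ lies in $\prod_j\langle\Pi_j\rangle$.
\end{prop}

\begin{proof}
\emph{Step 1: lifting one element.} Let $x\in\Om_M=\pi_1(M)^\Gamma$. Choose integers $m_j$ that represent its image in $\pi_1(M^{ad})^\Gamma=\prod_j\Z/n_j\Z$. If $x$ has finite order $r$, then $k_j=rm_j/n_j$ is an integer. Replacing $m_j$ by $m_j+n_j$ adds $r$ to $k_j$. So when $r$ is odd, we may and do choose all $k_j$ even. Put
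\[
H=\Big\{((g_j),c)\in\prod_j\Res_{F_j/F}GL_1(A_j)\times\Gm:\ \Nrd(g_j)=c^{m_j}\text{ for all }j\Big\}.
\]
This is an extension of $\Gm$ by $M^{sc}$. Hence $\pi_1(H)=\Z$ with trivial Galois action, $\kappa_H((g_j),c)=v(c)$, and $1\in\pi_1(H)$ maps to $(m_j)$ in $\pi_1(M^{ad})$. Lemma~\ref{lem:hom} gives $f\colon H\to M$ inducing $1\mapsto x$. Put
\[
h=((\Pi_j^{m_j}),t)\in H(F),\qquad y_x=f(h).
\]
By functoriality, $\kappa_M(y_x)=x$. The image of $y_x$ in $M^{ad}(F)$ is $(\Pi_j^{m_j})$.

\emph{Step 2: the order.} Suppose that $x$ has finite order $r$. We have
\[
(n_j-1)k_j\equiv(r-1)k_j\pmod 2 .
\]
For $r$ odd this holds because $k_j$ is even. For $r$ even it holds because $n_jk_j=rm_j$ is even. Put $\epsilon=(-1)^{r-1}$. Then $\epsilon^r=1$, and \eqref{eq:normalization} gives $\Pi_j^{rm_j}=(\epsilon t)^{k_j}$. Therefore
\[
h^r=\nu(\epsilon t),\qquad\text{where }\nu(c)=((c^{k_j}),c^r).
\]
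The central cocharacter $\nu$ has class $r\in\pi_1(H)$, which maps to $rx=0$. By Lemma~\ref{lem:hom}(2), $y_x^{\,r}=1$.

\emph{Step 3: commutation.} Over an algebraic closure, $M^{sc}$ is a product of special linear groups. Each $y_x$ is a central element times $\rho(\tilde y_x)$, where every component of $\tilde y_x$ is a scalar multiple of a power of the corresponding matrix $\Pi_j$. So the $y_x$ commute with each other.

Write $\Om_M$ as a direct sum of cyclic groups $\langle x_i\rangle$. By Steps 2 and 3, the assignment $x_i\mapsto y_{x_i}$ extends to the required section.
\end{proof}

\section{Splitting the Kottwitz homomorphism}\label{sec:split}

We now reduce Theorem~\ref{thm:A} to Proposition~\ref{prop:typeA}. Afterwards we give a consequence for quasi-split groups with arbitrary ramification.

\subsection{Reduction to type $A$}
Let $G$, $T$ and $\ba$ be as in Theorem~\ref{thm:A}. Let $V'\subset\X_*(T)\otimes\RR$ be the subspace fixed by the finite parts of all elements of $\Om_G\subset\extw$. These elements are fixed by $\sigma$, so $V'$ is a rational $\sigma$-stable subspace. It corresponds to an $F$-subtorus of $T$. Let $M$ be the centralizer of this subtorus. It is a connected reductive $F$-group containing $T$, and its root system $\Phi_M$ consists of the roots that vanish on $V'$. It need not be a Levi factor of an $F$-parabolic subgroup.

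The apartment of $M$ is a quotient of that of $G$, compatibly with $\sigma$ and with $\extw_M\subset\extw$. Its walls are the images of the walls with direction in $\Phi_M$. So $\ba$ maps into a unique alcove $\ba_M$, which is $\sigma$-stable. We use $\ba_M$ to embed $\Om_M$ in $\extw_M$.

\begin{prop}\label{prop:reduction}
We have $\Om_G\subset\Om_M$ inside $\extw$, and $M^{sc}$ has the form \eqref{eq:innerA}.
\end{prop}

\begin{proof}
The pointwise stabilizer of $V'$ in the Weyl group is generated by reflections \cite[Ch.~V, \S3.3]{Bou}, so it is the Weyl group of $M$. Hence $\Om_G\subset\extw_M$. The elements of $\Om_G$ stabilize $\ba_M$ and are fixed by $\sigma$. This proves the first claim.

Let $\Psi$ be an irreducible component of $\Phi_M$. A vector in the span of its coroots that is fixed by the finite parts of $\Om_G$ lies in $V'$. It is then killed by $\Psi$, so it is zero. Apply Lemma~\ref{lem:alcove} to the action of $\Om_G$ on the factor of $\ba_M$ that belongs to $\Psi$. We find that $\Psi$ has type $A_{n-1}$ and that $\Om_G$ acts by a transitive group of rotations. Thus the composite
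\[
\Om_G\subset\pi_1(M)^\Gamma\to P^\vee_\Psi/Q^\vee_\Psi=\Z/n\Z
\]
is surjective. So the stabilizer of $\Psi$ in $\Gamma$ acts trivially on $\Z/n\Z$. A non-trivial diagram automorphism exists only for $n\geq3$, and it acts by $-1$. Hence this factor is of inner type over its field of definition. That field is unramified over $F$ because $T$ splits over $\bF$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The torus $T$ determines an \'etale subalgebra $K_j$ of each algebra $A_j$ in \eqref{eq:innerA}. The alcove $\ba_M$ determines an alcove in its apartment, stable under the Frobenius of $F_j$. Choose $\Pi_j$ as in Lemma~\ref{lem:Pi}, and let $\psi_M$ be the section of Proposition~\ref{prop:typeA}.

Let $x\in\Om_M$. The image of $\psi_M(x)$ in $M^{ad}(F)$ is a tuple of powers of the $\Pi_j$. So $\psi_M(x)$ normalizes $T$ and stabilizes $\ba_M$. Its Kottwitz invariant in $M$ is $x$, so by Section~\ref{subsec:IW} its image in $\extw_M$ is $x$. We take $\psi=\psi_M|_{\Om_G}$. \qed

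\begin{rem}\label{rem:integral}
Let $G$ be split over $\Z$, and apply the construction over $\mathbb C(\!(t)\!)$. The groups $M$ and $H$ and the maps $f$ are then defined over $\Z$, by the formula in the proof of Lemma~\ref{lem:hom}. Each $\Pi_j$ can be taken to be a monomial matrix with entries $\pm t^m$. So $\psi$ takes values in $N_G(T)(\Z[t,t^{-1}])$, as in \cite{Li26}.
\end{rem}

\subsection{Quasi-split groups}
We use the following theorem of Borel and Tits \cite[Th\'eor\`eme~7.2]{BT65}. If $S$ is a maximal $F$-split torus of $G$, then $G$ contains a split connected reductive $F$-subgroup with maximal torus $S$ whose roots are the non-multipliable relative roots.

\begin{cor}\label{cor:qs}
Let $G$ be any quasi-split connected reductive $F$-group. The natural map $\pi_1(G)^\Gamma\to\Om_G$ lifts to a homomorphism $\pi_1(G)^\Gamma\to G(F)$.

In particular, let $e$ be the order of the image of $I$ in $\Aut\pi_1(G)$. Then $\kappa_G$ splits if $e=1$, or if $\Om_G$ is finite of order prime to $e$.
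\end{cor}

\begin{proof}
Let $G'$ be the split subgroup above, and put $T=Z_G(S)$. Its simple roots $a_o$ are indexed by the $\Gamma$-orbits $o$ of absolute simple roots. Let $\alpha\in o$. If $\alpha$ is orthogonal to its other conjugates, then $a_o=\alpha|_S$. Otherwise $o$ is a union of diagrams of type $A_2$, and $a_o=2\alpha|_S$. In both cases $a_o$ takes the value $2$ on $\sum_{\beta\in o}\beta^\vee$. The coroot $a_o^\vee$ is an invariant cocharacter of the derived group of the Levi subgroup attached to $o$. So it is a multiple of this sum, and hence equal to it.

Thus $G'$ has cocharacter lattice $\X_*(T)^\Gamma$ and coroot lattice $(Q^\vee)^\Gamma$. Since $Q^\vee$ is a permutation module, $H^1(\Gamma,Q^\vee)=0$, and so $\pi_1(G')=\pi_1(G)^\Gamma$. The first claim follows from Theorem~\ref{thm:A} for $G'$. For the second, the norm map $\Om_G\to\pi_1(G)^\Gamma$ followed by the natural map is multiplication by $e$.
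\end{proof}

Unlike Theorem~\ref{thm:A}, this corollary does not extend to inner forms.

\begin{exmp}
Let $k$ be finite and $p$ odd. Let $F_1,F_2$ be the two ramified quadratic extensions of $F$, and let $D_i$ be the quaternion division algebra over $F_i$. Let $G$ be the quotient of $\prod_i\Res_{F_i/F}SL_1(D_i)$ by the diagonal $\mu_2$. Then $\pi_1(G)=\Z/2\Z$. An element of $G(F)$ is a pair $(h_1,h_2)$ with a common reduced norm $c\in F^\times$, modulo $F^\times$. Its invariant is $v(c)\bmod2$.

Suppose that $v(c)$ is odd and that the pair has order $2$. Then $h_1^2=h_2^2=\pm c$. With the sign $+$, we get $h_i=\bar h_i$, so $c$ is a square in both fields $F_i$. This is impossible. With the sign $-$, we get $h_i=-\bar h_i$. But $-c$ is a square in one $F_i$, and then $h_i$ is central because $D_i$ has no zero divisors. This is again impossible, so $\kappa_G$ does not split.
\end{exmp}

\section{Ramified splitting fields}\label{sec:ramified}

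We first construct a counterexample for an extension of prime degree. Theorem~\ref{thm:B} then follows by restriction of scalars.

\subsection{The group}
Let $E/F$ be cyclic and totally ramified of prime degree $\ell$, with generator $\gamma$ of its Galois group. Put
\[
r=\begin{cases}\ell&\text{if $\ell$ is odd},\\4&\text{if }\ell=2,\end{cases}
\qquad n=\ell r,\qquad a=1+r .
\]
Then $1+a+\dots+a^{\ell-1}=\ell s$ with $\ell\nmid s$. Indeed, the sum is congruent to $\ell$ modulo $\ell^2$ for odd $\ell$, and it is $6$ for $\ell=2$. In particular $a^\ell\equiv1\pmod n$. Define a central subgroup scheme $K$ of $\Res_{E/F}SL_n$ by
\[
K(R)=\{z\in(E\otimes_FR)^\times:\ z^n=1,\ \gamma(z)=z^a\},
\]
and put $G=(\Res_{E/F}SL_n)/K$.

Over $E$, the group $K$ consists of the tuples $(z,z^a,\dots,z^{a^{\ell-1}})$ with $z\in\mu_n$. So $\pi_1(G)$ is the subgroup of $\pi_1(G^{ad})=(\Z/n\Z)^\ell$ generated by $(1,a,\dots,a^{\ell-1})$. It follows that $\Om_G\cong\Z/r\Z$. The map to $\Om_{G^{ad}}=\Z/n\Z$ adds the coordinates, so it sends this generator to $\ell s$.

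\begin{prop}\label{prop:counter}
There is no $g\in G(F)$ such that $g^r=1$ and $\kappa_G(g)$ generates $\Om_G$.
\end{prop}

\begin{proof}
Suppose that $g$ exists. Represent its image in $G^{ad}(F)=PGL_n(E)$ by $h\in GL_n(E)$. Then $h^r=\lambda\in E^\times$, and the invariant of $h$ in $\Z/n\Z$ is $v_E(\det h)=\ell\,v_E(\lambda)$. Since this class has order $r$, we get
\begin{equation}\label{eq:val}
\ell\nmid v_E(\lambda).
\end{equation}
Hence $Y^r-\lambda$ is irreducible over $E$, and the characteristic polynomial of $h$ is $(Y^r-\lambda)^\ell$. As $\ell(r+1)$ is even, $\det h=\lambda^\ell$.

The fibre of $G^{sc}\to G$ over $g$ is a $K$-torsor $\Spec R$. Let $g_0\in SL_n(E\otimes_FR)$ be its tautological point, and write $h=c\,g_0$ with $c\in(E\otimes_FR)^\times$. Then $c^n=\det h=\lambda^\ell$. The element $b=\gamma(c)c^{-a}$ does not change when $g_0$ is multiplied by a point of $K$. By faithfully flat descent, $b\in E^\times$.

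Since $g^r=1$, the element $y=g_0^r=\lambda c^{-r}$ lies in $K(R)$. It satisfies $y^\ell=\lambda^\ell c^{-n}=1$. Put
\[
\beta=b\lambda=\gamma(c)\,c^{-1}y\in E^\times .
\]
Using $\gamma(y)=y^{1+r}$, we compute
\[
\Nm_{E/F}(\beta)=y^{\ell s}=1,\qquad
\beta^r=\frac{\gamma(c^ry)}{c^ry}=\frac{\gamma(\lambda)}{\lambda}.
\]
By Hilbert's Theorem~90, $\beta=\gamma(\mu)/\mu$ with $\mu\in E^\times$. Then $\lambda\mu^{-r}$ lies in $F^\times$, so $v_E(\lambda)-r\,v_E(\mu)$ is divisible by $\ell$. This contradicts \eqref{eq:val}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
If $E/F$ is unramified, apply Theorem~\ref{thm:A}. Otherwise, let $\ell$ divide the ramification index. Choose a subgroup of order $\ell$ in the inertia subgroup of $\Gal(E/F)$, and let $F'$ be its fixed field. Let $G'$ be the group constructed above for $E/F'$, and put $G=\Res_{F'/F}G'$. Its simply connected cover is $\Res_{E/F}SL_n$. So $G$ is quasi-split, $F$-almost simple and split by $E$. Since $\kappa_G=\kappa_{G'}$, Proposition~\ref{prop:counter} shows that $\kappa_G$ does not split. \qed

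\section{Absolutely almost simple groups}\label{sec:simple}

Let $G$ and $E$ be as in Theorem~\ref{thm:C}. In the first two subsections we assume that $E/F$ is ramified quadratic, and we write $U$ for its norm one torus. In these cases $\Om_G$ has order at most $2$. So we have to decide whether $G(F)$ contains an involution with non-zero invariant.

\subsection{Types ${}^2A_{n-1}$, ${}^2E_6$, and ${}^2D_n$ with $n$ odd}
In these types the diagram automorphism is $-w_0$, where $w_0$ is the longest Weyl group element. It acts by $-1$ on the cyclic group $P^\vee/Q^\vee$. Hence $\pi_1(G)$ is cyclic, say of order $m$, and $\Om_G=\pi_1(G)/2\pi_1(G)$.

\begin{lem}\label{lem:torus}
The group $G$ has a maximal $F$-torus $T$ such that $\Gamma$ acts on $\X_*(T)$ by the quadratic character of $E/F$.
\end{lem}

\begin{proof}
The split form of $G$ has a Chevalley involution, which inverts a split maximal torus and has outer class $-w_0$. Twisting by it along $E/F$ gives an inner form $G_1$ of $G$ with a torus of the required kind. If $k$ is algebraically closed, both groups are quasi-split, so $G\cong G_1$. If $k$ is finite, we use the fact that an elliptic maximal torus transfers to every inner form \cite[\S3.2]{Ka19}.
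\end{proof}

\begin{prop}\label{prop:cyclic}
If $4\nmid m$, then $\kappa_G$ splits. If $4\mid m$, then $\kappa_G$ splits if and only if $\kappa_U(-1)\neq0$.
\end{prop}

\begin{proof}
If $m$ is odd, then $\Om_G=0$. This includes type $E_6$. Assume that $m$ is even, and let $T$ be as in Lemma~\ref{lem:torus}.

\emph{The case $m\equiv2\pmod4$.} Choose simple roots for $T$. Put $J=\{\alpha_1,\alpha_3,\dots,\alpha_{n-1}\}$ in type $A_{n-1}$, and $J=\{\alpha_{n-1},\alpha_n\}$ in type $D_n$. Then $x=\frac12\sum_{\alpha\in J}\alpha^\vee$ represents the element of order $2$ in $P^\vee/Q^\vee$. So $x\in\X_*(T)$, and its class in $\Om_G$ is non-zero because $m/2$ is odd.

The group $\Gamma$ preserves each pair $\{\pm\alpha\}$. Hence the semisimple subgroup $M'$ with roots $\pm J$ is defined over $F$, and so is each of its factors of type $A_1$. Thus $M'$ is of inner type, and it splits over $\bF$. The class of $x$ has order $2$ in $\pi_1(M')=\Om_{M'}$. Theorem~\ref{thm:A} lifts it to an involution in $M'(F)$, as required.

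\emph{The case $4\mid m$: sufficiency.} Every $\lambda\in\X_*(T)$ defines an $F$-homomorphism $U\to T$. Choose $\lambda$ so that its class generates $\pi_1(G)$. The induced map $\Om_U\to\Om_G$ is then an isomorphism. If $\kappa_U(-1)\neq0$, the involution $\lambda(-1)$ gives a section.

\emph{The case $4\mid m$: necessity.} The character group of $K=\ker(G^{sc}\to G)$ is dual to $\pi_1(G)$. So $K\cong U[m]$. Put $R=\Res_{E/F}\Gm$. Then $U[m]$ is the scheme-theoretic kernel of the isogeny
\[
q\colon R\to\Gm\times U,\qquad q(c)=\big(c\bar c,\ (c/\bar c)^{m/2}\big).
\]
Let $\tilde G=(G^{sc}\times R)/K$, with $K$ embedded antidiagonally. It is a central extension of $G$ by $R$, and $q$ identifies $\tilde G/G^{sc}$ with $\Gm\times U$. Therefore
\[
\pi_1(\tilde G)=\Z^2,\qquad\pi_1(G)=\Z^2/\langle(1,m/2),(1,-m/2)\rangle .
\]
Since $m/2$ is even, the projection onto $\Om_G$ is the second coordinate modulo $2$.

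Let $g\in G(F)$ satisfy $g^2=1$. By Hilbert's Theorem~90, it lifts to $\tilde g\in\tilde G(F)$. Let $(\nu,b)\in F^\times\times U(F)$ be the image of $\tilde g$, so that $\kappa_G(g)=\kappa_U(b)$. We have $\tilde g^2=c\in E^\times$, and hence $(\nu^2,b^2)=q(c)$. So $u=c/\nu$ lies in $U(F)$, and $u^2=c/\bar c$. This gives $b^2=u^m$, that is, $b=\pm u^{m/2}$. As $m/2$ is even, $\kappa_G(g)=\kappa_U(\pm1)$.
\end{proof}

\subsection{Type ${}^2D_n$ with $n$ even}
We use the standard coordinates $e_1,\dots,e_n$, in which the diagram automorphism changes the sign of $e_n$. The cocharacter lattice is $Q^\vee$, $\Z^n$ or $P^\vee$. Put
\[
J=\{\alpha_1,\alpha_3,\dots,\alpha_{n-3}\}\cup\{\alpha_{n-1},\alpha_n\}.
\]
By the classification \cite[\S4]{Ti79}, either $G$ is quasi-split or its anisotropic kernel has type $J$. In both cases $G$ has an $F$-Levi subgroup $M$ of type $J$, and
\[
M^{sc}=\prod_{i=1}^{n/2-1}SL_1(D_i)\times\Res_{E/F}SL_1(D').
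\]
Here the $D_i$ are quaternion algebras over $F$, and $D'$ is one over $E$. They may be split.

A quaternion algebra contains an element with square $d$ and reduced norm $-d$ if it is split. It also does if the base field is local and $d$ is not a square, since every quadratic field extension then embeds in it \cite[Ch.~XIII, \S3]{Se}. If $k$ is algebraically closed, all our algebras are split.

\begin{prop}\label{prop:Deven}
In this type, $\kappa_G$ always splits.
\end{prop}

\begin{proof}
For the lattice $Q^\vee$ we have $\Om_G=0$.

\emph{The lattice $\Z^n$.} The group $\pi_1(G)\cong\Z/2\Z$ is generated by $\frac12(\alpha_{n-1}^\vee+\alpha_n^\vee)$. So there is a homomorphism $G'=(\Res_{E/F}SL_1(D'))/\mu_2\to G$ that is an isomorphism on $\pi_1$. We have
\[
G'(F)=\{h\in D'^\times:\Nrd(h)\in F^\times\}/F^\times,\qquad\kappa_{G'}(h)=v(\Nrd h)\bmod2 .
\]
It suffices to find a uniformizer $d$ of $F$ and $h\in D'$ with $h^2=d=-\Nrd(h)$. If $D'$ is split, any $d$ will do. Otherwise $k$ is finite. Then the uniformizers of $F$ meet at least two square classes, and at most one of these becomes trivial in $E$. So we can choose $d\notin E^{\times2}$.

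\emph{The lattice $P^\vee$.} Here $\Om_G=P^\vee/\Z^n$. Put $H=\prod_iGL_1(D_i)\times\Res_{E/F}GL_1(D')$. The group $\pi_1(H)$ has a basis $b_i,b_+,b_-$ dual to the reduced norms. The element $b_i$ belongs to the root $e_{2i-1}-e_{2i}$, the elements $b_\pm$ belong to $e_{n-1}\pm e_n$, and $\Gal(E/F)$ exchanges $b_+$ and $b_-$. Define $\phi\colon\pi_1(H)\to\pi_1(M)=P^\vee/\Z J^\vee$ by
\[
\phi(b_i)=e_{2i-1},\qquad\phi(b_\pm)=\tfrac12(-e_1-\dots-e_{n-2}+e_{n-1}\pm e_n).
\]
This map is equivariant. The image of each basis vector pairs to $1$ with its own root in $J$ and to $0$ with the others. So $\phi$ is compatible with the maps to $\pi_1(M^{ad})=(\Z/2\Z)^J$, and Lemma~\ref{lem:hom} gives $f\colon H\to M$. Moreover,
\[
\phi\Big(2b_\pm+2\sum_ib_i\Big)=(e_{n-1}\pm e_n)+\sum_i(e_{2i-1}-e_{2i})=0\quad\text{in }\pi_1(M).
\]
By Lemma~\ref{lem:hom}(2), $f$ kills the central torus $\{(c\bar c,\dots,c\bar c,c):c\in\Res_{E/F}\Gm\}$.

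Let $c$ be a uniformizer of $E$, so that $c\bar c$ is a uniformizer of $F$. Choose $h_i\in D_i$ and $h'\in D'$ with $h_i^2=c\bar c=-\Nrd(h_i)$ and $h'^2=c=-\Nrd(h')$. Then $g=f((h_i),h')$ satisfies $g^2=1$. Its invariant is the class of $\phi(b_++\sum_ib_i)$, which is non-zero in $P^\vee/\Z^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
If $E/F$ is unramified, then $G_{\bF}$ is quasi-split of inner type, hence split, and Theorem~\ref{thm:A} applies. Suppose that $E/F$ is ramified and not quadratic. Then $G$ has type $D_4$, and the inertia group is a non-trivial normal subgroup of $\Z/3\Z$ or $S_3$. So it contains an element of order $3$. The group $\pi_1(G)$ is $0$ or $(\Z/2\Z)^2$, and in both cases $\Om_G=0$.

The ramified quadratic cases are Propositions~\ref{prop:cyclic} and~\ref{prop:Deven}. By \eqref{eq:U}, $\kappa_U(-1)\neq0$ if and only if some $d\in E$ of odd valuation satisfies $\bar d=-d$. After scaling by a power of $t$, this says that $E$ is generated by the square root of a uniformizer of $F$. This is automatic when $p\neq2$. Finally, an adjoint group is a product of restrictions of scalars of absolutely simple groups. \qed

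\section{Twisted loop groups}\label{sec:loop}

In this section $k$ is algebraically closed and $G$ splits over a tamely ramified extension. We keep the notation of Theorem~\ref{thm:D}. The main point is that the invariant of a tame element of finite order determines the type of a maximal torus through it.

\subsection{Elements of finite order lie in a Coxeter torus}

\begin{prop}\label{prop:coxeter}
Let $g\in G(F)$ have finite order $q$ prime to $p$, and put $\om=\kappa_G(g)$. Then $g$ lies in a tamely ramified maximal $F$-torus $T'$ with the following property. There is an isomorphism $\X_*(T')\cong X$, induced by conjugation over a separable closure, under which $\gamma$ acts as $c_\om\gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: the torus.} The element $g$ is semisimple. So $C=Z_G(g)^\circ$ is a connected reductive group of maximal rank that contains $g$ in its center. Let $S'$ be a maximal split torus of $C$. Since $C$ is quasi-split, $T'=Z_C(S')$ is a maximal torus, and it contains $g$. Put $M=Z_G(S')$. After conjugation by $G(F)$, we may assume that $M$ is the standard Levi subgroup attached to a $\gamma$-stable subset $J\subset\Delta$.

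We have $Z_M(g)^\circ=T'$, so no root of $(M,T')$ is trivial on $g$. The maximal split subtorus $S'$ of $T'$ is central in $M$. So $\Gamma$ fixes no non-zero vector in the span of the coroots of $(M,T')$.

\emph{Step 2: the simple factors.} Let $\Psi$ be an irreducible component of the root system of $(M,T')$. Let $\Gamma_\Psi$ be its stabilizer, with fixed field $F_\Psi$ of degree $d$. The group $\Gamma_\Psi$ fixes no non-zero vector in the span of $\Psi^\vee$, since the sum of the $d$ conjugates of such a vector would be non-zero and fixed by $\Gamma$.

Let $g_\Psi$ be the image of $g$ in the adjoint torus $T_\Psi$ of $\Psi$. Since $F$ contains a primitive $q$-th root of unity, we can identify $T_\Psi[q]$ with $q^{-1}P^\vee_\Psi/P_\Psi^\vee$ as a $\Gamma_\Psi$-module. Let $\xi$ represent $g_\Psi$. By Step~1, $\xi$ lies in an open alcove. For $\tau\in\Gamma_\Psi$ we have $\xi-\tau\xi\in P^\vee_\Psi$. So the maps
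\[
z\mapsto\tau(z-\xi)+\xi
\]
define an action of $\Gamma_\Psi$ through $P_\Psi^\vee\rtimes\Aut(\Psi)$ that stabilizes this alcove. By Lemma~\ref{lem:alcove}, $\Psi$ has type $A_{n-1}$, the action is transitive on the vertices, and $\xi$ is the barycenter. So $g_\Psi$ has order $n$, and $n$ is prime to $p$.

The tori $T'$ and $T$ are geometrically conjugate in $M$, and $T$ is tame. Hence wild inertia acts on $\X_*(T')$ through the Weyl group of $M$. It therefore acts by rotations on each of the above alcoves. Since the rotation groups have order prime to $p$, it acts trivially, and $T'$ is tame. Now $\Gamma_\Psi$ acts through the cyclic group generated by $\gamma^d$. By transitivity, this is the full rotation group. So $\gamma^d$ acts on $\Psi$ as an $n$-cycle in $S_n$.

It follows that the corresponding factor of $M^{ad}$ is $\Res_{F_\Psi/F}PGL_n$, and that $T_\Psi(F_\Psi)=L^\times/F_\Psi^\times$ for a field extension $L/F_\Psi$ of degree $n$. On this group, the Kottwitz homomorphism of $PGL_n$ is $v_L\bmod n$. Its kernel is the quotient of the principal units of $L$ by those of $F_\Psi$, which has no $n$-torsion. Hence the invariant $a_\Psi$ of $g_\Psi$ generates $\Z/n\Z$.

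\emph{Step 3: the Weyl group element.} Conjugate $T'$ to $T$ inside $M$. Then $\gamma$ acts on $\X_*(T')\cong X$ as $w\gamma$ with $w\in W_J$. Each orbit of components of $J$ contributes a factor $S_n^d$ to $W_J$. By Step~2, $\gamma$ permutes the $d$ factors cyclically, and $\gamma^d$ acts trivially on them. The $S_n^d$-conjugacy class of an element of $S_n^d\gamma$ is determined by the class of its $d$-th power in the first factor. For $w\gamma$, this is an $n$-cycle.

Let $c_J$ be a product of one simple reflection from each orbit in $J$. In the first factor, $(c_J\gamma)^d$ is a product of all simple reflections, each taken once. This is also an $n$-cycle. So $w\gamma$ and $c_J\gamma$ are conjugate under $W_J$.

\emph{Step 4: the set $J$ is $J(\om)$.} Let $x\in X$ represent $\kappa_M(g)$. It also represents $\om$. Since $\kappa_M(g)$ has finite order,
\[
x\in\Q J^\vee+(1-\gamma)(X\otimes\Q).
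\]
For an orbit $o\not\subset J$, this gives $\langle\varpi_o,x\rangle=0$. For $o\subset J$, it shows that $\langle\varpi_o,x\rangle$ may be computed with the fundamental weights of $M$. If $o$ is the orbit of the $j$-th simple root of a component $\Psi$ of type $A_{n-1}$, we obtain
\[
\langle\varpi_o,x\rangle\equiv\pm j\,a_\Psi/n\pmod\Z .
\]
This is non-zero, because $0<j<n$ and $a_\Psi$ generates $\Z/n\Z$. Hence $J=J(\om)$.
\end{proof}

To apply the proposition, we need to know that such elements exist.

\begin{lem}\label{lem:finite}
Every $\om\in\Om_G$ of finite order prime to $p$ has a lift in $G(F)$ of finite order prime to $p$.
\end{lem}

\begin{proof}
Let $E=F(u)$ be a splitting field, with $u^e=t$ and $e$ prime to $p$. Let $\Lambda\subset E^\times$ be generated by $u$, $-1$ and the $e$-th roots of unity. Choose a Galois stable pinning for $(B,T)$. Let $\mathcal N\subset N_G(T)(E)$ be generated by $X\otimes\Lambda$ and the Tits lifts $n_w$ \cite{Ti66}. Then $\mathcal N\cap T(E)=X\otimes\Lambda$, and this group has only finitely many bounded elements. So $\mathcal N\cap G(F)\to\extw$ has finite kernel.

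This map is surjective. Indeed, its source contains the $n_w$ with $w$ fixed by $\gamma$, which lift the relative Weyl group. It also contains the norms from $E$ of the elements $\lambda(u)$, which lift the classes $[\lambda]\in X_I$. So $\om\in\Om_G\subset\extw$ has a lift of finite order. The prime-to-$p$ part of this lift still has invariant $\om$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
If $g\in G(F)$ is a lift of order $r$, let $T'$ be the torus of Proposition~\ref{prop:coxeter}. Then $\kappa_{T'}(g)$ is a lift of $\om$ of order $r$ in $\Om_{T'}\cong X_\om$.

Conversely, Lemma~\ref{lem:finite} and Proposition~\ref{prop:coxeter} always give a maximal torus $T'$ such that $\Om_{T'}\to\Om_G$ is identified with $X_\om\to\Om_G$. The kernel of $\kappa_{T'}$ is $r$-divisible by Section~\ref{subsec:kappa}. So an element of order $r$ in $X_\om$ lifts to an element of order $r$ in $T'(F)$. This proves (1).

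For (2), write $\Om_G$ as the direct sum of $\langle\om\rangle$ and a free abelian group. A surjection from an abelian group onto $\Om_G$ splits if and only if $\om$ has a lift of order $r$. If $\kappa_G$ splits, then (1) shows that $X_\om\to\Om_G$ splits. If $X_\om\to\Om_G$ splits, the previous paragraph shows that $T'(F)\to\Om_G$ splits, and hence so does $\kappa_G$. \qed

\begin{exmp}\label{exmp:small}
Let $p\neq2$. Let $G$ be the quasi-split group with
\[
X=\{(m,y)\in\Z\oplus\Z[i]:\ m\equiv y\bmod(1+i)\},\qquad\gamma(m,y)=(m,iy),
\]
with simple root $\alpha(m,y)=m$ and coroot $\alpha^\vee=(2,0)$. It has dimension $5$, and its derived group is $SL_2$. We have $\pi_1(G)=\Z[i]$, and $\Om_G\cong\Z/2\Z$ is generated by the class $\om$ of $x=(1,1)$. Since $\langle\alpha/2,x\rangle=1/2$, we get $c_\om=s_\alpha$ and
\[
(1-c_\om\gamma)(m,y)=(2m,(1-i)y).
\]
So $X_\om$ has order $4$. The unique preimage of $2x$ under this map is $(1,1+i)$, which is not in $X$. Hence $X_\om\cong\Z/4\Z$, and $\kappa_G$ does not split.
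\end{exmp}

\begin{thebibliography}{BFM}

\bibitem[Ad18]{Ad18} M.~Adrian, \emph{A remark on the Kottwitz homomorphism}, Manuscripta Math. \textbf{155} (2018), 1--14.

\bibitem[BFM]{BFM} A.~Borel, R.~Friedman and J.~W.~Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem[BT65]{BT65} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--151.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[DM25]{DM25} F.~Digne and J.~Michel, \emph{Centralisers of semisimple elements are semidirect products}, arXiv:2512.19164.

\bibitem[Ga]{Ga} R.~Ganapathy, \emph{A Hecke algebra isomorphism over close local fields}, arXiv:2103.12363.

\bibitem[GH]{GH} R.~Ganapathy and X.~He, \emph{Tits groups of Iwahori--Weyl groups and presentations of Hecke algebras}, arXiv:2107.01768.

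\bibitem[HR08]{HR08} T.~Haines and M.~Rapoport, \emph{On parahoric subgroups}, appendix to \cite{PR08}.

\bibitem[HRi]{HRi} T.~Haines and T.~Richarz, \emph{The test function conjecture for local models of Weil-restricted groups}, arXiv:1805.07081.

\bibitem[HN]{HN} X.~He and S.~Nie, \emph{On the acceptable elements}, arXiv:1408.5836.

\bibitem[Ka19]{Ka19} T.~Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. \textbf{32} (2019), 1071--1170.

\bibitem[KP23]{KP23} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, New Math. Monogr. 44, Cambridge University Press, 2023.

\bibitem[Ko97]{Ko97} R.~Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. \textbf{109} (1997), 255--339.

\bibitem[Li26]{Li26} Y.~W.~Li, \emph{Sections of the Kottwitz homomorphism and affine pinnings}, arXiv:2611.11363.

\bibitem[PR08]{PR08} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

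\bibitem[Se]{Se} J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem[Ti66]{Ti66} J.~Tits, \emph{Normalisateurs de tores. I}, J. Algebra \textbf{4} (1966), 96--116.

\bibitem[Ti79]{Ti79} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
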